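\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\com}[1]{\overline{#1}}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{property}{Property}

\begin{document}
\title{A short proof of the relative error bound for corrected phase-type approximations of heavy-tailed risk models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruin probabilities are usually small, so an approximation should be judged by its relative error. For claim sizes that mix a phase-type and a heavy-tailed distribution, Vatamidou, Adan, Vlasiou and Zwart introduced the {\it corrected discard approximation} and bounded its relative error uniformly in the initial capital. Their proof rests on a Kesten-type estimate for all convolution powers, uniform in the mixing parameter. In this paper, we prove the same bound without such an estimate and without summing a series. Three steps of a renewal equation give the error exactly. Its remainder involves the unknown maximum of the claim surplus process, and we divide it by a tail probability that involves the same maximum. Conditioning then removes the maximum from the problem. The same comparison bounds the relative error for the total loss in finite time.
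\end{abstract}

\section{Introduction}
In risk models with heavy-tailed claims, the ruin probability is rarely available in closed form, and one has to approximate it \cite{AA}. The probability tends to zero as the initial capital grows, so a small absolute error is of limited use. A more informative guarantee is a bound on the relative error that holds for every initial capital. In this paper, we give a short proof of such a bound.

The classical approaches provide different kinds of control. A phase-type fit leads to tractable formulas and to bounds on the absolute error \cite{VAVZacc}, but its exponential tail cannot follow a heavy one. Subexponential asymptotics \cite{EV} have the right tail, but give no guarantee at a fixed capital. A third line of work looks for explicit bounds on the tails of geometric sums; see e.g.\ \cite{Richards}.

Vatamidou, Adan, Vlasiou and Zwart \cite{VAVZ} combined these viewpoints in a model where a claim is heavy-tailed with a small probability $\epsilon$ and phase-type otherwise. Their {\it corrected discard approximation} deletes the heavy-tailed claims and then adds a term that accounts for one of them. The result that they single out as their main technical contribution, \cite[Theorem~8]{VAVZ}, bounds the relative error by an explicit term of order $\epsilon$ plus $K\epsilon^2$, where $K$ does not depend on the initial capital. Corrected approximations were later developed for queues with Markovian arrivals \cite{VAVZmap} and for Gerber-Shiu functions \cite{GA,PV}, and the underlying geometric representation was used for simulation in \cite{ABV}. The original proof of the uniform bound is the only one known to us.

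That proof writes the maximum $M_\epsilon$ of the claim surplus process as a geometric sum. It bounds the tail of an $n$-fold convolution by $K_0^n$ times the tail of one summand, by adapting the proof of Kesten's lemma \cite[Lemma~1.3.5]{EKM}, and it shows that $K_0$ can be chosen independently of $\epsilon$. It then takes $\epsilon$ small enough for these bounds to be summable, and estimates two infinite series.

Our argument runs as follows. Three steps of a renewal equation split the error into its leading term and a remainder. Up to powers of $\epsilon$, the remainder is at most the tail of $M_\epsilon+Y_1+Y_2+Y_3$ and the ruin probability is at least the tail of $M_\epsilon+Y_1$, where the $Y_i$ are independent copies of one term of the geometric sum. The key is to {\it leave $M_\epsilon$ in both tails}. An inequality between two tails survives the addition of a common independent summand, so only a fixed number of summands have to be compared. The tail of $M_\epsilon$ is never estimated. As a result, the Kesten-type lemma, both series and the condition for their convergence are no longer needed.

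The tools themselves are known. The renewal equation is a recursive form of the geometric representation in \cite{VAVZ}. The tails of $M_\epsilon+Y_1+\dots+Y_n$ and the comparison with the model $\epsilon=0$ also appear in the original proof. There, however, $M_\epsilon$ is replaced in the denominator by the maximum of the phase-type model, and this creates the need to estimate it in the numerator. That tail domination is preserved under convolution is a standard fact; see \cite{Klu,SW} for the surrounding theory. It also drives the inductive step of Kesten's lemma. Our contribution is the observation that, with the right denominator, two such steps suffice. We quote only three textbook results: the Pollaczek-Khinchine formula, Lundberg's inequality, and the fact that a subexponential tail is heavier than every exponential.

Section~\ref{S.recursion} describes the model and the renewal equation. Section~\ref{S.approximation} contains the tail comparison and the bound on the relative error. In Section~\ref{S.loss}, we record a by-product for the total loss in finite time. All proofs are collected in the Appendix.

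\section{A recursion for the ruin probability}\label{S.recursion}
We work with the Cram\'er-Lundberg model in the notation of \cite{VAVZ}. The premium rate is 1, and i.i.d.\ claims arrive at the epochs of an independent Poisson process with rate $\lambda$. A claim is distributed as a phase-type variable $B$ with probability $1-\epsilon$ and as a heavy-tailed variable $C$ with probability $\epsilon$. Both variables have finite positive means, and we set
\begin{equation*}
  \delta=\lambda\e B,\qquad \theta=\lambda\e C,\qquad \rho_\epsilon=(1-\epsilon)\delta+\epsilon\theta,\qquad p_\epsilon=\frac{\epsilon\theta}{1-\delta+\epsilon\delta}.
\end{equation*}
As in \cite{VAVZ}, the unperturbed model and the mixture model are both stable, that is, $\delta<1$ and $\rho_\epsilon<1$. We take $\epsilon\in(0,1]$, so that $0<p_\epsilon<1$; for $\epsilon=0$ the approximation below is exact.

The claim surplus at time $t$ is the total claim amount up to time $t$, minus $t$. If $M_\epsilon$ is its all-time supremum, the ruin probability with initial capital $u\geq0$ is
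\begin{equation*}
  \psi_\epsilon(u)=\pr(M_\epsilon>u).
\end{equation*}
We write $M_0$ for the supremum when $\epsilon=0$, and $M^\bullet_\epsilon$ for the supremum in the {\it discard model}, which has arrival rate $(1-\epsilon)\lambda$ and claims distributed as $B$. The discard model is obtained from the mixture model by deleting the heavy-tailed claims. It is also obtained from the model $\epsilon=0$ by deleting each claim independently with probability $\epsilon$. Deleting claims cannot raise the supremum, so
\begin{equation}\label{e.order}
  \pr(M^\bullet_\epsilon>x)\leq\pr(M_\epsilon>x)
  \qquad\text{and}\qquad
  \pr(M^\bullet_\epsilon>x)\leq\pr(M_0>x),\qquad x\in\mathbb{R}.
\end{equation}

Let $B^e$ and $C^e$ be the stationary excess claim sizes, with densities $\pr(B>x)/\e B$ and $\pr(C>x)/\e C$ on $[0,\infty)$, and let $\beta^e(s)$ and $\gamma^e(s)$ be their Laplace transforms. For $s\geq0$, the Pollaczek-Khinchine formula \cite[Chapter~IV]{AA} gives
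\begin{align}
  m_\epsilon(s)&:=\e e^{-sM_\epsilon}=\frac{1-(1-\epsilon)\delta-\epsilon\theta}{1-(1-\epsilon)\delta\beta^e(s)-\epsilon\theta\gamma^e(s)},\label{e.PKmix}\\
  m^\bullet_\epsilon(s)&:=\e e^{-sM^\bullet_\epsilon}=\frac{1-(1-\epsilon)\delta}{1-(1-\epsilon)\delta\beta^e(s)}.\label{e.PKdis}
\end{align}

Take copies $M^\bullet_{\epsilon,0},M^\bullet_{\epsilon,1},\dots$ of $M^\bullet_\epsilon$ and copies $C^e_1,C^e_2,\dots$ of $C^e$, independent of each other and of $M_\epsilon$. With $Y_{\epsilon,i}=M^\bullet_{\epsilon,i}+C^e_i$, we define for $n\geq0$
\begin{align*}
  L_{\epsilon,n}(u)&=\pr(M^\bullet_{\epsilon,0}+Y_{\epsilon,1}+\dots+Y_{\epsilon,n}>u),\\
  Q_{\epsilon,n}(u)&=\pr(M_\epsilon+Y_{\epsilon,1}+\dots+Y_{\epsilon,n}>u).
\end{align*}
Thus $Q_{\epsilon,0}=\psi_\epsilon$. Both sequences are nondecreasing in $n$, and $L_{\epsilon,n}\leq Q_{\epsilon,n}$ by \eqref{e.order}. They are linked by the following renewal equation.

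\begin{lemma}\label{l.recursion}
  For all $n\geq0$ and $u\geq0$,
  \begin{equation*}
    Q_{\epsilon,n}(u)=(1-p_\epsilon)L_{\epsilon,n}(u)+p_\epsilon Q_{\epsilon,n+1}(u).
  \end{equation*}
\end{lemma}

\section{Corrected discard approximation of the ruin probability}\label{S.approximation}
The approximation of \cite{VAVZ} results from the case $n=0$ of Lemma~\ref{l.recursion} when the unknown $Q_{\epsilon,1}$ is replaced by its lower bound $L_{\epsilon,1}$.

\begin{definition}\label{d.discard}
  The corrected discard approximation and its relative error are
  \begin{equation*}
    \tilde\psi_{d,\epsilon}(u)=(1-p_\epsilon)L_{\epsilon,0}(u)+p_\epsilon L_{\epsilon,1}(u),
    \qquad
    R_{d,\epsilon}(u)=1-\frac{\tilde\psi_{d,\epsilon}(u)}{\psi_\epsilon(u)}.
  \end{equation*}
\end{definition}

We first show that one more summand $Y_{\epsilon,i}$ increases the relevant tails by at most a constant factor. We then turn to $R_{d,\epsilon}$.

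\subsection{Tail comparison}
From now on, $F$ is the distribution of $C^e$, $\com{F}=1-F$ is its tail, and $F^{*n}$ is its $n$-fold convolution.

\begin{definition}\label{d.subexponential}
  The distribution $F$ is subexponential, written $C^e\in\mathcal{S}$, if $\com{F}$ is everywhere positive and $\com{F^{*n}}(x)/\com{F}(x)\to n$ as $x\to\infty$, for every $n\geq1$.
\end{definition}

We use two classical facts. The first is due to Chistyakov \cite{Chi}; see also \cite[Lemma~1.3.5(b)]{EKM}. The second is Lundberg's inequality \cite[Chapter~IV]{AA}.

\begin{property}\label{p.heavy}
  If $C^e\in\mathcal{S}$, then $e^{rx}\com{F}(x)\to\infty$ as $x\to\infty$, for every $r>0$.
\end{property}

\begin{property}\label{p.light}
  If $B$ is phase-type and $\delta<1$, there is an $r>0$ such that $\pr(M_0>x)\leq e^{-rx}$ for all $x\geq0$.
\end{property}

The assumptions on the tails enter only through the constants
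\begin{equation}\label{e.constants}
  a=\sup_{x\in\mathbb{R}}\frac{\pr(M_0>x)}{\com{F}(x)},\qquad
  b=\sup_{x\in\mathbb{R}}\frac{\com{F^{*3}}(x)}{\com{F}(x)},\qquad c=ab,
\end{equation}
none of which depends on $\epsilon$.

\begin{lemma}\label{l.comparison}
  If $C^e\in\mathcal{S}$, then $c$ is finite, and for all $n\geq1$ and $u\geq0$,
  \begin{equation*}
    Q_{\epsilon,n+1}(u)\leq c\,Q_{\epsilon,n}(u)\qquad\text{and}\qquad L_{\epsilon,n+1}(u)\leq c\,L_{\epsilon,n}(u).
  \end{equation*}
\end{lemma}

\subsection{Relative error}
The leading term of the bound involves the function
\begin{equation*}
  H_\epsilon(u)=\frac{L_{\epsilon,2}(u)}{L_{\epsilon,1}(u)}-1
  =\frac{\pr(M^\bullet_{\epsilon,0}+M^\bullet_{\epsilon,1}+M^\bullet_{\epsilon,2}+C^e_1+C^e_2>u)}{\pr(M^\bullet_{\epsilon,0}+M^\bullet_{\epsilon,1}+C^e_1>u)}-1.
\end{equation*}

\begin{theorem}\label{t.main}
  Let $C^e\in\mathcal{S}$, and let $K$ be the finite constant $c^2\theta^2/(1-\delta)^2$. For every $\epsilon\in(0,1]$ with $\rho_\epsilon<1$ and every $u\geq0$,
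  \begin{equation*}
    0\leq R_{d,\epsilon}(u)\leq\frac{\epsilon\theta}{1-\delta+\epsilon\delta}H_\epsilon(u)+\epsilon^2K.
  \end{equation*}
  Moreover, $0\leq H_\epsilon(u)\leq c-1$.
\end{theorem}

The condition $\rho_\epsilon<1$ holds for all $\epsilon<\eta:=\min\{1,(1-\delta)/\theta\}$. Hence Theorem~\ref{t.main} contains \cite[Theorem~8]{VAVZ}, with the same leading term. It also contains the accompanying assertion that $H_\epsilon(u)$ is bounded in $u$ and $\epsilon$.

\begin{remark}\label{r.general}
  The proof works whenever $a$ and $b$ are finite. Thus $B$ need not be phase-type, provided that $\pr(M_0>x)=O(\com{F}(x))$. Similarly, subexponentiality can be weakened to $\com{F}>0$ and $\com{F^{*3}}(x)=O(\com{F}(x))$, which describes the O-subexponential distributions studied in \cite{Klu,SW}.
\end{remark}

\section{Total loss in finite time}\label{S.loss}
This section is not needed for Theorem~\ref{t.main}. We apply the same comparison to the total loss over a period $[0,t]$, for which \cite[Theorem~10]{VAVZ} bounds the absolute error.

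Let $V$ be the sum of the phase-type claims in $[0,t]$. The number of heavy-tailed claims in this period is independent of $V$ and has the Poisson probabilities $\pi_n=e^{-\lambda\epsilon t}(\lambda\epsilon t)^n/n!$. Put $\ell_n=\pr(V+C_1+\dots+C_n>x)$, where the $C_i$ are copies of $C$, independent of each other and of $V$. The tail of the total loss and its corrected discard approximation from \cite{VAVZ} are
\begin{equation*}
  \mathit{Loss}_\epsilon(x,t)=\sum_{n=0}^\infty\pi_n\ell_n,
  \qquad
  \mathit{Loss}_{d,\epsilon}(x,t)=\pi_0\ell_0+(1-\pi_0)\ell_1.
\end{equation*}

\begin{theorem}\label{t.loss}
  If $C\in\mathcal{S}$, then $\kappa=\sup_{y\in\mathbb{R}}\pr(C_1+C_2>y)/\pr(C>y)$ is finite, and for all $\epsilon\in(0,1]$, $t>0$ and $x\geq0$,
  \begin{equation*}
    0\leq1-\frac{\mathit{Loss}_{d,\epsilon}(x,t)}{\mathit{Loss}_\epsilon(x,t)}
    \leq\frac{\lambda\epsilon t}{2}\left(\frac{\ell_2}{\ell_1}-1\right)+\frac{(\kappa\lambda\epsilon t)^2}{6},
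    \qquad\text{where}\quad\frac{\ell_2}{\ell_1}\leq\kappa.
  \end{equation*}
\end{theorem}

\section*{Appendix}
In the proofs, we drop the subscript $\epsilon$ from $p_\epsilon$, $m_\epsilon$, $m^\bullet_\epsilon$, $L_{\epsilon,n}$ and $Q_{\epsilon,n}$, and we omit the arguments $s$ and $u$.

\begin{proof}[Proof of Lemma~\ref{l.recursion}]
  Divide the numerator and the denominator of \eqref{e.PKmix} by $1-(1-\epsilon)\delta$. By \eqref{e.PKdis}, this gives $m=(1-p)/(1/m^\bullet-p\gamma^e)$, or equivalently $m=(1-p)m^\bullet+p\,m\,m^\bullet\gamma^e$. Therefore
  \begin{equation*}
    m\,(m^\bullet\gamma^e)^n=(1-p)\,m^\bullet(m^\bullet\gamma^e)^n+p\,m\,(m^\bullet\gamma^e)^{n+1}.
  \end{equation*}
  Since $m^\bullet\gamma^e$ is the transform of $Y_{\epsilon,i}$, the three products are the transforms of the distributions with tails $Q_n$, $L_n$ and $Q_{n+1}$. The claim follows from the uniqueness of Laplace transforms.
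\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.comparison}]
  As $x\to\infty$, the first ratio in \eqref{e.constants} tends to 0 by Properties~\ref{p.heavy} and~\ref{p.light}, and the second tends to 3 by Definition~\ref{d.subexponential}. On any half-line $(-\infty,x_0]$, both are at most $1/\com{F}(x_0)$. Hence $a$ and $b$ are finite. By \eqref{e.order}, we have $\pr(M^\bullet_\epsilon>x)\leq a\com{F}(x)$ for every real $x$.

  Since $n\geq1$, the sum that defines $Q_n$ can be written as $Z+C^e_n$, where $Z$ collects the other summands. The variables $Z$, $C^e_n$, $C^e_{n+1}$ and $M^\bullet_{\epsilon,n+1}$ are independent. Conditioning on the first three of them, we obtain
  \begin{align*}
    Q_{n+1}&=\pr(M^\bullet_{\epsilon,n+1}>u-Z-C^e_n-C^e_{n+1})
      \leq a\,\e\com{F}(u-Z-C^e_n-C^e_{n+1})\\
      &=a\,\e\com{F^{*3}}(u-Z)\leq ab\,\e\com{F}(u-Z)=c\,Q_n.
  \end{align*}
  The distribution of $Z$ played no role, so the same computation gives $L_{n+1}\leq c\,L_n$.
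\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
  Lemma~\ref{l.recursion}, applied in turn with $n=0,1,2$, gives
  \begin{equation}\label{e.error}
    \psi_\epsilon-\tilde\psi_{d,\epsilon}=p(Q_1-L_1)=p^2(Q_2-L_1)=p^2(L_2-L_1)+p^3(Q_3-L_2).
  \end{equation}
  Both terms on the right are nonnegative, because $L_1\leq L_2\leq Q_3$. The case $n=0$ also gives
  \begin{equation*}
    \psi_\epsilon\geq pQ_1\geq pL_1\geq p\com{F}(u)>0.
  \end{equation*}
  Now divide \eqref{e.error} by $\psi_\epsilon$, using $\psi_\epsilon\geq pL_1$ for the first term and $\psi_\epsilon\geq pQ_1$ for the second. Since $Q_3\leq cQ_2\leq c^2Q_1$ by Lemma~\ref{l.comparison}, we find
  \begin{equation*}
    0\leq R_{d,\epsilon}\leq p\,\frac{L_2-L_1}{L_1}+p^2\,\frac{Q_3}{Q_1}\leq pH_\epsilon+c^2p^2.
  \end{equation*}
  Finally, $p\leq\epsilon\theta/(1-\delta)$ yields $c^2p^2\leq\epsilon^2K$, and $L_1\leq L_2\leq cL_1$ yields $0\leq H_\epsilon\leq c-1$.
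\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.loss}]
  The constant $\kappa$ is finite for the same reason as $b$. Conditioning on $V+C_1+\dots+C_{n-1}$ gives $\ell_n\leq\ell_{n+1}\leq\kappa\ell_n$ for $n\geq1$. For such $n$ we also have $\pi_{n+2}\leq(\lambda\epsilon t)^2\pi_n/6$. Consequently,
  \begin{equation*}
    0\leq\mathit{Loss}_\epsilon(x,t)-\mathit{Loss}_{d,\epsilon}(x,t)=\sum_{n=2}^\infty\pi_n(\ell_n-\ell_1)
    \leq\pi_2(\ell_2-\ell_1)+\frac{(\kappa\lambda\epsilon t)^2}{6}\sum_{n=1}^\infty\pi_n\ell_n.
  \end{equation*}
  It remains to divide by $\mathit{Loss}_\epsilon(x,t)\geq\sum_{n\geq1}\pi_n\ell_n\geq\pi_1\ell_1>0$ and to use $\pi_2/\pi_1=\lambda\epsilon t/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV}
H.~Albrecher, M.~Bladt and E.~Vatamidou (2020).
Efficient simulation of ruin probabilities when claims are mixtures of heavy and light tails.
arXiv:2006.07447.

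\bibitem{AA}
S.~Asmussen and H.~Albrecher (2010).
{\it Ruin Probabilities}, 2nd edn. World Scientific.

\bibitem{Chi}
V.P.~Chistyakov (1964).
A theorem on sums of independent positive random variables and its applications to branching random processes.
{\it Theory Probab. Appl.} {\bf 9}, 640--648.

\bibitem{EKM}
P.~Embrechts, C.~Kl\"uppelberg and T.~Mikosch (1997).
{\it Modelling Extremal Events for Insurance and Finance}. Springer.

\bibitem{EV}
P.~Embrechts and N.~Veraverbeke (1982).
Estimates for the probability of ruin with special emphasis on the possibility of large claims.
{\it Insurance Math. Econom.} {\bf 1}, 55--72.

\bibitem{GA}
D.J.~Geiger and A.~Adekpedjou (2019).
On corrected phase-type approximations of the time value of ruin with heavy tails.
{\it Stat. Risk Model.} {\bf 36}, 57--75.

\bibitem{Klu}
C.~Kl\"uppelberg (1990).
Asymptotic ordering of distribution functions and convolution semigroups.
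{\it Semigroup Forum} {\bf 40}, 77--92.

\bibitem{PV}
Z.~Palmowski and E.~Vatamidou (2020).
Phase-type approximations perturbed by a heavy-tailed component for the Gerber-Shiu function of risk processes with two-sided jumps.
arXiv:2006.07463.

\bibitem{Richards}
A.~Richards (2008).
On upper bounds for the tail distribution of geometric sums of subexponential random variables.
arXiv:0805.4548.

\bibitem{SW}
T.~Shimura and T.~Watanabe (2005).
Infinite divisibility and generalized subexponentiality.
{\it Bernoulli} {\bf 11}, 445--469.

\bibitem{VAVZ}
E.~Vatamidou, I.J.B.F.~Adan, M.~Vlasiou and B.~Zwart (2013).
Corrected phase-type approximations of heavy-tailed risk models using perturbation analysis.
{\it Insurance Math. Econom.} {\bf 53}, 366--378. Theorem numbers refer to arXiv:1404.6411.

\bibitem{VAVZmap}
E.~Vatamidou, I.J.B.F.~Adan, M.~Vlasiou and B.~Zwart (2014).
Corrected phase-type approximations of heavy-tailed queueing models in a Markovian environment.
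arXiv:1405.4853.

\bibitem{VAVZacc}
E.~Vatamidou, I.J.B.F.~Adan, M.~Vlasiou and B.~Zwart (2014).
On the accuracy of phase-type approximations of heavy-tailed risk models.
{\it Scand. Actuar. J.} {\bf 2014}, 510--534.

\end{thebibliography}

\end{document}
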